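# QUASIFOLDS, PARTITIONS OF UNITY AND MORITA EQUIVALENCE

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Iglesias-Zemmour and Prato proved that the $\mathbf C^*$-algebras defined by two atlases of a quasifold are Morita equivalent. We give a short and self-contained proof. The geometry rests on Rolle's theorem, and the analysis on partitions of unity and finite matrices. No equivalence theorem for groupoids and no measure theory are used.

## Introduction

This note returns to the main result of "Quasifolds, diffeology and noncommutative geometry" [IZP21]. Extending the case of orbifolds [IZL18], that article attaches a groupoid of germs, and then a $\mathbf C^*$-algebra, to each locally finite atlas of a quasifold, and establishes the following.

THEOREM. *The Morita class of this $\mathbf C^*$-algebra does not depend on the atlas. It is therefore an invariant of the quasifold under diffeomorphisms.*

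The original proof uses Baire's theorem to control the germs. It then builds an equivalence between the two groupoids and applies the theorem of Muhly, Renault and Williams [MRW87, Thm. 2.8], which depends on Renault's disintegration of representations. We prove the statement directly from the definitions, for arbitrary atlases.

First, in (§2), the pigeonhole principle and Rolle's theorem show that a smooth map preserving each orbit of a countable affine group is locally an element of the group. What we need about the groupoid follows in (§3) and (§4). In (§5), multiplying a row by a column shows that every representation of the convolution algebra satisfies the bound required in Renault's definition of the norm. Then, in (§6), we prove:

THEOREM. *When charts are added to an atlas, the old algebra becomes a full corner of the new one.*

The proof comes down to one formula. A partition of unity gives functions $v_i$ with $\sum v_i^*v_i=1$, and a representation $\pi$ of the old algebra extends to the new one by

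$$f\longmapsto\big(\pi(v_i f v_j^*)\big)_{i,j}.$$

This matrix has finitely many nonzero entries, so there is no positivity, convergence or boundedness to check. The main theorem follows in (§7) by taking the union of two atlases. We end with the irrational torus (§8).

Several steps of the original proof have been revisited by others. Karshon and Miyamoto [KM22] recast the geometry in terms of Lie groupoids, still using Baire's theorem. Sims and Williams [SW12] derive the equivalence theorem from a linking groupoid, and need disintegration only for the full norm. For second countable étale groupoids, Sims [AS17, Thm. 3.4.4] avoids disintegration by working with the norm defined by all $*$-representations. That this norm is Renault's is a further result, which [BKM23] and [SN26] obtain from disintegration theorems. Chung, Delfín and Wang [CDW26] treat étale groupoids without second countability, and their $L^p$-algebras, by dilating representations with the Borel techniques of [BKM23]. For our purpose, the two computations of (§5) and (§6) replace all of this analysis.

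NOTE 1. The following ideas are borrowed. The argument of (§3) is that of [IZP21, §4] and [KM22], and the union of two atlases already appears in [IZP21]. The reduction to full corners and the treatment of the reduced norm follow [SW12]. The $v_i$ are an étale counterpart of the approximate identities of [MRW87, Prop. 2.10]. Passing from such elements to matrices is a classical device of Morita theory, compare [LB77]. The estimate of (§5) is known [BKM23], and our proof of it is Schur's test carried out inside the convolution algebra.

NOTE 2. The completion in [IZP21] is said to be taken for the "uniform norm". We read this as Renault's full $\mathbf C^*$-norm [JR80], since that is the construction invoked there and the one to which [MRW87, Thm. 2.8] applies. We also treat the reduced norm.

NOTE 3. From diffeology we need only the basic definitions [PIZ13]. The plots of a quotient are the parametrizations that lift locally to plots. A subset is *D-open* when its preimage by every plot is open, so smooth maps are continuous for the D-topology.

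## Quasifolds and Their Transitions

**1. CHARTS AND LIFTS.** — Let $X$ be a diffeological space and fix an integer $n$. A *chart* is a diffeomorphism $c$ from a D-open subset of $\mathbf R^n/\Gamma$ onto a D-open subset of $X$, where $\Gamma\subset\mathrm{Aff}(\mathbf R^n)$ is a countable subgroup depending on $c$. An *atlas* is a set of charts whose images cover $X$, and $X$ is a *quasifold* if it has an atlas.

Each chart defines a plot $F=c\circ\mathrm{class}$, where $\mathrm{class}\colon\mathbf R^n\to\mathbf R^n/\Gamma$ is the projection. Its domain $U_F\subset\mathbf R^n$ is open and $\Gamma$-invariant, and its fibers are the $\Gamma$-orbits. It has the following lifting property.

(L) *If $P$ is a plot of $X$ and $P(s)=F(x)$, there is a smooth map $\psi$ into $U_F$, defined near $s$, with $F\circ\psi=P$ and $\psi(s)=x$.*

Indeed, $c^{-1}\circ P$ is a plot of $\mathbf R^n/\Gamma$ near $s$, so it lifts locally. Composing the lift with an element of $\Gamma$ adjusts its value at $s$.

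The *nebula* of an atlas is the disjoint sum $\mathscr N=\coprod U_F$ over its charts. The map $\mathrm{ev}\colon\mathscr N\to X$ equals $F$ on $U_F$, and is surjective. Derivatives on $\mathscr N$ are taken in the coordinates of the summands.

DEFINITION. *A* transition *is a diffeomorphism $\varphi$ between open subsets of $\mathscr N$ such that $\mathrm{ev}\circ\varphi=\mathrm{ev}$ on $\mathrm{dom}(\varphi)$.*

**2. MAPS THAT PRESERVE THE ORBITS.** — Let $\Gamma\subset\mathrm{Aff}(\mathbf R^n)$ be a countable subgroup and let $B\subset\mathbf R^n$ be an open ball.

THEOREM. *If $h\colon B\to\mathbf R^n$ is smooth and $h(x)\in\Gamma\cdot x$ for all $x$, then $h$ is the restriction of an element of $\Gamma$.*

*Proof.* Since $\Gamma$ is countable, every uncountable subset of $B$ has an infinite subset on which $h$ agrees with a single $\gamma\in\Gamma$.

Fix $x\in B$ and $w\in\mathbf R^n-\{0\}$, and let $u(t)$ be a coordinate of $h(x+tw)$. On every small interval around $0$, the function $u$ agrees with some affine function at three points. By Rolle's theorem, applied twice, $u''$ vanishes somewhere in that interval. By continuity, $u''(0)=0$. Hence $D^2h=0$ on $B$, and $h$ is affine.

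Next, $h$ agrees with a single $\gamma$ at $n+1$ points of the curve $t\mapsto x+(t,t^2,\dots,t^n)$. These points are affinely independent, by Vandermonde's determinant. Therefore $h=\gamma$ on $B$. □

In particular, a smooth map $h$ from an open subset of $U_F$ to $U_F$ that satisfies $F\circ h=F$ is locally an element of the group of the chart.

**3. EXISTENCE OF TRANSITIONS.** — Let $\mathscr N$ be the nebula of any atlas.

PROPOSITION. *If $\mathrm{ev}(x)=\mathrm{ev}(x')$, some transition maps $x$ to $x'$.*

*Proof.* Say $x\in U_F$ and $x'\in U_{F'}$. By (L) there are smooth maps $\varphi$ and $\psi$, defined near $x$ and $x'$ respectively, with

$$F'\circ\varphi=F,\quad\varphi(x)=x',\qquad F\circ\psi=F',\quad\psi(x')=x.$$

By (§2), $\psi\circ\varphi$ near $x$ and $\varphi\circ\psi$ near $x'$ are invertible affine maps. The germ of $\varphi$ at $x$ thus has a smooth left inverse and a smooth right inverse, so $\varphi$ restricts to a transition. □

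**4. THE GROUPOID OF GERMS.** — The *structure groupoid* $\mathbf G$ of the atlas is the set of germs $[\varphi]_x$ of transitions, with

$$\mathrm{src}[\varphi]_x=x,\qquad\mathrm{trg}[\varphi]_x=\varphi(x),\qquad[\psi]_{\varphi(x)}[\varphi]_x=[\psi\circ\varphi]_x.$$

As in [IZP21], it carries the D-topology of the functional diffeology. The plots are the parametrizations of $\mathbf G$ that have locally the form $s\mapsto[\varphi_s]_{x_s}$, where $s\mapsto x_s$ is smooth, the $\varphi_s$ are local diffeomorphisms of $\mathscr N$, and $(s,y)\mapsto\varphi_s(y)$ is smooth on an open domain.

We call $S_\varphi=\{[\varphi]_x\mid x\in\mathrm{dom}(\varphi)\}$ the *sheet* of the transition $\varphi$. We identify $\mathscr N$ with the sheet of the identity.

PROPOSITION. *Every sheet $S_\varphi$ is open, and $\mathrm{src}$ maps it homeomorphically onto $\mathrm{dom}(\varphi)$. The groupoid $\mathbf G$ is étale, locally compact and Hausdorff.*

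*Proof.* Consider the 1-jet

$$j\colon\mathbf G\to\mathscr N\times\mathscr N\times\mathrm{GL}(n,\mathbf R),\qquad j[\varphi]_x=\big(x,\varphi(x),D\varphi(x)\big).$$

It is smooth, by the form of the plots, hence continuous. If $j(\mathbf g)=j(\mathbf h)$, then by (§2) $\mathbf h^{-1}\mathbf g$ is the germ of an affine map that has a fixed point and whose linear part is the identity. So $\mathbf g=\mathbf h$. Thus $j$ is a continuous injection, and $\mathbf G$ is Hausdorff.

Let $P$ be a plot with $P(s_0)\in S_\varphi$, and put $Q(s)=[\varphi^{-1}]_{\mathrm{trg}P(s)}P(s)$ for $s$ near $s_0$. The jet $j(Q(s))$ is continuous in $s$, and $Q(s_0)$ is a unit. So, on a small ball around $s_0$, both ends of $Q(s)$ lie in one fixed $U_F$. By (§2), $Q(s)$ is the germ of an element $\gamma_s$ of the group of that chart. The coefficients of $\gamma_s$ are read from $j(Q(s))$, so they are continuous in $s$. They take countably many values, so they are constant on the ball. Hence $\gamma_s=\gamma_{s_0}=\mathbf 1$, that is, $P(s)\in S_\varphi$. This proves that $S_\varphi$ is open.

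The map $x\mapsto[\varphi]_x$ is smooth and inverts $\mathrm{src}$ on $S_\varphi$, which gives the homeomorphism and local compactness. In these coordinates, inversion is $x\mapsto\varphi(x)$ and composition is $(\varphi(x),x)\mapsto x$. Both are continuous. □

## The $\mathbf C^*$-Algebras of the Atlases

**5. THE CONVOLUTION ALGEBRA AND ITS NORM.** — The compactly supported continuous complex functions on $\mathbf G$ form the $*$-algebra $C_c(\mathbf G)$, with

$$(ff')(\mathbf g)=\sum_{\mathbf h\mathbf k=\mathbf g}f(\mathbf h)f'(\mathbf k)\quad\text{and}\quad f^*(\mathbf g)=\overline{f(\mathbf g^{-1})}.$$

Two rules follow at once from these formulas.

(a) If $u$ is a continuous function on $\mathscr N$, then $(uf)(\mathbf g)=u(\mathrm{trg}\,\mathbf g)f(\mathbf g)$ and $(fu)(\mathbf g)=f(\mathbf g)u(\mathrm{src}\,\mathbf g)$. These products lie in $C_c(\mathbf G)$, and remain associative, even if the support of $u$ is not compact.

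(b) If $a$ has compact support in a sheet $S_\varphi$, then $a^*a$ and $aa^*$ lie in $C_c(\mathscr N)$. They are given by $a^*a(x)=aa^*(\varphi(x))=|a([\varphi]_x)|^2$ for $x\in\mathrm{dom}(\varphi)$, and vanish elsewhere.

A *representation* is a $*$-homomorphism $\pi$ from $C_c(\mathbf G)$ to the bounded operators on a Hilbert space. Put

$$\|f\|_{\mathrm{src}}=\sup_x\sum_{\mathrm{src}\,\mathbf g=x}|f(\mathbf g)|\quad\text{and}\quad\|f\|_{\mathrm{trg}}=\sup_x\sum_{\mathrm{trg}\,\mathbf g=x}|f(\mathbf g)|.$$

Renault's *full norm* $\|f\|$ is the supremum of $\|\pi(f)\|$ over the representations that are bounded by the norm $\max(\|\cdot\|_{\mathrm{src}},\|\cdot\|_{\mathrm{trg}})$. The completion $\mathfrak A$ is the *$\mathbf C^*$-algebra of the atlas*.

The *reduced norm* is $\sup_x\|\lambda_x(f)\|$, where $\lambda_x$ is left convolution on $\ell^2(\mathrm{src}^{-1}(x))$. Since $\lambda_x(f)\delta_x$ is the restriction of $f$ to $\mathrm{src}^{-1}(x)$, these representations separate the elements of $C_c(\mathbf G)$.

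PROPOSITION. *Every representation satisfies $\|\pi(f)\|^2\le\|f\|_{\mathrm{trg}}\|f\|_{\mathrm{src}}$. Hence $\|f\|$ is the supremum of $\|\pi(f)\|$ over all representations.*

*Proof.* For $u\in C_c(\mathscr N)$ we have $\|\pi(u)\|\le\sup|u|$. Indeed, the continuous functions on $\mathscr N$ that vanish outside $\mathrm{supp}(u)$ form a $\mathbf C^*$-algebra, and a $*$-homomorphism of $\mathbf C^*$-algebras is contractive.

By a partition of unity, write $f=f_1+\dots+f_m$, where $f_i$ has compact support in a sheet $S_{\varphi_i}$ and $\sum|f_i|=|f|$. Define $a_i\in C_c(S_{\varphi_i})$ and $b_i\in C_c(\mathscr N)$ by

$$a_i(\mathbf g)=\frac{f_i(\mathbf g)}{\sqrt{|f_i(\mathbf g)|}}\quad\text{and}\quad b_i(x)=\sqrt{|f_i([\varphi_i]_x)|},$$

with value $0$ where the formula is undefined. By (a), $f=\sum a_ib_i$. So $\pi(f)=RC$, where $R$ is the row of the $\pi(a_i)$ and $C$ is the column of the $\pi(b_i)$. Therefore

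$$\|\pi(f)\|^2\le\|RR^*\|\,\|C^*C\|=\Big\|\pi\Big(\sum a_ia_i^*\Big)\Big\|\;\Big\|\pi\Big(\sum b_i^*b_i\Big)\Big\|.$$

By (b), the two sums lie in $C_c(\mathscr N)$. They are the functions $x\mapsto\sum_{\mathrm{trg}\,\mathbf g=x}|f(\mathbf g)|$ and $x\mapsto\sum_{\mathrm{src}\,\mathbf g=x}|f(\mathbf g)|$. The first paragraph now gives the bound. □

**6. ADDING CHARTS TO AN ATLAS.** — Let $\mathscr A\subset\mathscr B$ be two atlases of $X$, and put $\mathscr D=C_c(\mathbf G_{\mathscr B})$. The nebula $\mathscr N_{\mathscr A}$ is a union of summands of $\mathscr N_{\mathscr B}$, so its characteristic function $p$ is continuous. The groupoid $\mathbf G_{\mathscr A}$ is the open and closed set of arrows of $\mathbf G_{\mathscr B}$ with both ends in $\mathscr N_{\mathscr A}$, and by (§4) it has the induced topology. Extending functions by zero, we get

$$C_c(\mathbf G_{\mathscr A})=p\mathscr Dp.$$

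THEOREM. (i) *The products $fpf'$, with $f,f'\in\mathscr D$, span $\mathscr D$.*

(ii) *The inclusion $C_c(\mathbf G_{\mathscr A})\subset C_c(\mathbf G_{\mathscr B})$ is isometric for the full norms, and also for the reduced norms.*

*Proof.* Since $\mathscr A$ covers $X$, (§3) shows that each point of $\mathscr N_{\mathscr B}$ lies in the domain of a transition with values in $\mathscr N_{\mathscr A}$. The space $\mathscr N_{\mathscr B}-\mathscr N_{\mathscr A}$ is a disjoint sum of open subsets of $\mathbf R^n$. It therefore has a locally finite partition of unity $(\chi_i)$ in which each $\chi_i$ has compact support in the domain of such a transition $\varphi_i$. Define $v_i\in\mathscr D$ by

$$v_i([\varphi_i]_x)=\sqrt{\chi_i(x)},\qquad v_i=0\ \text{ outside }S_{\varphi_i}.$$

Add one more index $0$, with $v_0=\chi_0=p$, and call $I$ the whole index set. Then $(\chi_i)_{i\in I}$ is a locally finite partition of unity on $\mathscr N_{\mathscr B}$. By (a) and (b),

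$$pv_i=v_i\ \text{ and }\ v_i^*v_i=\chi_i\ \text{ for all }i,\qquad v_ip=0\ \text{ for }i\ne0.$$

For $f\in\mathscr D$, the compact set $\mathrm{trg}(\mathrm{supp}f)$ meets the supports of only finitely many $\chi_i$. So $v_if=0$ for all but finitely many $i$, and

$$\sum_{i\in I}v_i^*v_if=f.\tag{$\ast$}$$

(i) Choose $e\in C_c(\mathscr N_{\mathscr B})$ equal to $1$ on $\mathrm{trg}(\mathrm{supp}f)$. Then $f=ef=\sum(ev_i^*)\,p\,(v_if)$.

(ii) By (§5), we may compute the full norms with arbitrary representations. Those of $\mathscr D$ restrict to $p\mathscr Dp$, so $\|f\|_{\mathscr B}\le\|f\|_{\mathscr A}$ for $f\in p\mathscr Dp$.

Conversely, let $\pi$ be a representation of $p\mathscr Dp$ on $H$. For $f\in\mathscr D$, the elements $v_ifv_j^*$ lie in $p\mathscr Dp$. Only finitely many are nonzero, because the same is true of the $v_if$ and of the $fv_j^*=(v_jf^*)^*$. So the matrix

$$\tilde\pi(f)=\big(\pi(v_ifv_j^*)\big)_{i,j\in I}$$

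is a bounded operator on $\ell^2(I,H)$. The map $\tilde\pi$ is linear and preserves adjoints. It is multiplicative because, by $(\ast)$,

$$\sum_k(v_ifv_k^*)(v_kf'v_j^*)=v_iff'v_j^*.$$

Thus $\tilde\pi$ is a representation of $\mathscr D$. If $f=pfp$, the $(0,0)$ entry of $\tilde\pi(f)$ is $\pi(f)$ and all the others vanish. Hence $\|\pi(f)\|=\|\tilde\pi(f)\|\le\|f\|_{\mathscr B}$, and so $\|f\|_{\mathscr A}\le\|f\|_{\mathscr B}$.

For the reduced norms, right multiplication by an arrow from $y$ to $x$ is a unitary equivalence between $\lambda_x$ and $\lambda_y$. By (§3), the points $x\in\mathscr N_{\mathscr A}$ therefore suffice to compute the reduced norm of $\mathscr D$. For such $x$ and for $f\in p\mathscr Dp$, we have $\lambda_x^{\mathscr B}(f)=\lambda_x^{\mathscr A}(f)\oplus0$, where the second summand corresponds to the arrows with target outside $\mathscr N_{\mathscr A}$. □

**7. MORITA EQUIVALENCE.** — Two $\mathbf C^*$-algebras $\mathfrak A$ and $\mathfrak A'$ are *(strongly) Morita equivalent* if there is an imprimitivity bimodule between them [RW98, Chap. 3]. This is a bimodule that is a left Hilbert $\mathfrak A$-module and a right Hilbert $\mathfrak A'$-module, such that the values of each inner product span a dense subspace, and

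$$\langle a\xi,\eta\rangle_{\mathfrak A'}=\langle\xi,a^*\eta\rangle_{\mathfrak A'},\qquad{}_{\mathfrak A}\langle\xi a',\eta\rangle={}_{\mathfrak A}\langle\xi,\eta a'^*\rangle,\qquad{}_{\mathfrak A}\langle\xi,\eta\rangle\,\zeta=\xi\,\langle\eta,\zeta\rangle_{\mathfrak A'}.$$

THEOREM. *The $\mathbf C^*$-algebras $\mathfrak A$ and $\mathfrak A'$ of any two atlases $\mathscr A$ and $\mathscr A'$ of a quasifold are Morita equivalent. So are the algebras of any atlases of two diffeomorphic quasifolds. The same holds for the reduced algebras.*

*Proof.* Let $\mathscr B=\mathscr A\cup\mathscr A'$, and let $\mathfrak B$ be the completion of $\mathscr D=C_c(\mathbf G_{\mathscr B})$. Let $p$ and $p'$ be the characteristic functions of $\mathscr N_{\mathscr A}$ and $\mathscr N_{\mathscr A'}$. By (§6, ii), $\mathfrak A$ and $\mathfrak A'$ are the closures of $p\mathscr Dp$ and $p'\mathscr Dp'$ in $\mathfrak B$.

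Let $E$ be the closure of $p\mathscr Dp'$. Multiplication in $\mathfrak B$ makes it an $(\mathfrak A,\mathfrak A')$-bimodule, with inner products

$${}_{\mathfrak A}\langle\xi,\eta\rangle=\xi\eta^*\quad\text{and}\quad\langle\xi,\eta\rangle_{\mathfrak A'}=\xi^*\eta.$$

These are positive, and both induce the norm of $\mathfrak B$, for which $E$ is complete. The required identities hold in any $*$-algebra. By (§6, i) applied to $\mathscr A'$, the products $(pfp')(p'f'p)=p(fp'f')p$ span $p\mathscr Dp$. So the values of the first inner product span a dense subspace of $\mathfrak A$. By symmetry, those of the second span a dense subspace of $\mathfrak A'$. Thus $E$ is an imprimitivity bimodule. The argument is identical with reduced norms throughout.

Finally, a diffeomorphism $\theta\colon X\to X'$ carries an atlas $\mathscr A$ of $X$ to the atlas $\{\theta\circ c\mid c\in\mathscr A\}$ of $X'$. The two have the same nebula and the same transitions, hence the same algebra. The first part compares this algebra with that of any other atlas of $X'$. □

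**8. THE EXAMPLE OF THE IRRATIONAL TORUS.** — Let $\alpha$ be irrational, let $\Lambda=\mathbf Z+\alpha\mathbf Z$, and let $T_\alpha=\mathbf R/\Lambda$. Take $\beta=(a\alpha+b)/(c\alpha+d)$, with integer coefficients and $ad-bc=\pm1$, and put $\mu=c\alpha+d$. Then $\mu(\mathbf Z+\beta\mathbf Z)=\Lambda$, so $x\mapsto\mu x$ induces a chart $T_\beta\to T_\alpha$. Let $\mathscr A'$ consist of this chart, and $\mathscr A$ of the identity of $T_\alpha$.

By (§2), the arrows from $\mathscr N_{\mathscr A'}$ to $\mathscr N_{\mathscr A}$ are the germs of the maps $x\mapsto\mu x+k$, with $k\in\Lambda$. So $E$ is a completion of $C_c(\mathbf R\times\Lambda)$, where $\Lambda$ is discrete. Writing $(y,m)$ for the germ at $y$ of the translation by $m\in\Lambda$, the left inner product is

$${}_{\mathfrak A}\langle\xi,\eta\rangle(y,m)=\sum_{k\in\Lambda}\xi\Big(\frac{y-k}{\mu},\,k+m\Big)\,\overline{\eta\Big(\frac{y-k}{\mu},\,k\Big)}.$$

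This is the equivalence between the algebras of $T_\alpha$ and $T_\beta$ noted in [IZP21, §11], in explicit form.
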